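\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\title{Equivariant Base Loci and the Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract.}
A finite symmetry group of a prequantized compact symplectic manifold splits the Guillemin--Uribe spaces of sections into isotypical summands. Paoletti used Szeg\"o kernel asymptotics to show that a summand of high degree does not vanish identically at a point, provided a certain character sum over the stabiliser is nonzero. We give a short proof of this theorem which needs no information on the Szeg\"o kernel. It uses one Gaussian section and the maximum principle for the heat equation.\par}

\section{Introduction}

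Consider a compact symplectic manifold $(M,\omega)$ of dimension $2n$, a compatible almost complex structure $J$, and the riemannian metric $\langle X,Y\rangle=\omega(X,JY)$. Let $A$ be a hermitian line bundle on $M$ with a unitary connection $\nabla$ of curvature $-2\pi\sqrt{-1}\,\omega$. On sections of $A^{\otimes N}$ put
$$\Delta_N=\nabla^*\nabla,\qquad D_N=\Delta_N-2\pi nN.$$
There is a constant $C_0$, independent of $N$, such that the spectrum of $D_N$ lies in $[-C_0,C_0]\cup[4\pi N-C_0,+\infty)$; see \cite{gu} and \cite[Corollary 1.2]{mm1}. The Guillemin--Uribe space $H(M,A^{\otimes N})$ is spanned by the eigensections with eigenvalue in $[-C_0,C_0]$ \cite{gu}, \cite{bu1}. For integrable $J$ and large $N$ it is the space of holomorphic sections. When $N>C_0$, we may equally say that
\begin{equation}\label{eqn:def}
H(M,A^{\otimes N})={\rm span}\,\{\mbox{eigensections of $D_N$ with eigenvalue $<N$}\}.
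\end{equation}
We shall work with (\ref{eqn:def}) alone. The spectral gap serves only to identify this space with the usual one.

Now let a finite group $G$ act on $M$ and linearly on $A$, preserving all these structures. It acts on sections by $(g\cdot s)(y)=g\,s(g^{-1}y)$, and this action commutes with $D_N$. Write $V_1,\ldots,V_c$ for the irreducible representations of $G$, $\chi_1,\ldots,\chi_c$ for their characters, and $H(M,A^{\otimes N})_i$ for the $V_i$-isotypical summand of $H(M,A^{\otimes N})$. The base locus ${\rm Bs}(|H(M,A^{\otimes N})_i|)$ is the set of common zeros of the sections in this summand.

The stabiliser $G_x$ of a point $x\in M$ acts on the fibre $A_x$ through a unitary character $\alpha_x$. Following \cite{pao}, define
$$\gamma_{i,N}(x)=\sum_{g\in G_x}\alpha_x(g)^N\,\overline{\chi_i(g)},\qquad
B_{i,N}=\{x\in M:\gamma_{i,N}(x)=0\}.$$
Thus $\gamma_{i,N}(x)/|G_x|$ is the multiplicity of $\alpha_x^N$ in the restriction of $V_i$ to $G_x$. It depends only on $N$ modulo $|G|$.

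The purpose of this note is to give a simpler proof of the following result of Paoletti \cite[Theorem 1.1]{pao}.

\begin{thm}\label{thm:main}
Let $x\in M$, $1\le i\le c$ and $0\le r\le |G|-1$ satisfy $\gamma_{i,r}(x)\ne0$. For every sufficiently large $N\equiv r$ {\rm (mod $|G|$)}, some section in $H(M,A^{\otimes N})_i$ is nonzero at $x$.
\end{thm}

The proof in \cite{pao} averages the Szeg\"o kernel over $G$. It then appeals to the diagonal expansion and the off-diagonal estimate of \cite{bu2}, which rest on the calculus of Boutet de Monvel and Guillemin \cite{bg}. Such kernel asymptotics can also be obtained by rescaling and resolvent estimates \cite{mm2}, \cite{kmm}. In the projective case one may instead use Serre vanishing to prescribe the values of a section on the orbit of $x$, but that argument requires $J$ to be integrable.

We shall average a single section. The idea of correcting a Gaussian peak section goes back to Tian \cite{t} and, on symplectic manifolds, such Gaussians were used by Donaldson \cite{d}. The closest precedent we know is the work of Popovici \cite{pop}, who projects them onto the low eigenspaces of a laplacian; peaked sections also appear in \cite{ch}. The difficulty in this approach is to turn an $L^2$ bound on the correction into a pointwise bound.

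The simplification is to follow the projection by the heat flow for time $1/N$. The flow preserves $H(M,A^{\otimes N})$, and the pointwise bound then comes from a one-line identity and the maximum principle, with no elliptic estimates uniform in $N$. The comparison with the scalar heat flow that we use is a weak form of the domination principle in \cite{hsu}. Heat operators were applied to Bergman kernels in \cite{bou} and \cite{dlm}, by way of heat kernel asymptotics for $A^{\otimes N}$; these are not needed here.

Elementary representation theory shows that the hypothesis of the theorem is also necessary.

\begin{cor}\label{cor:1}
The set $B_{i,r}$ lies in ${\rm Bs}(|H(M,A^{\otimes N})_i|)$ for every $N\equiv r$ {\rm (mod $|G|$)}. A point outside $B_{i,r}$ lies in only finitely many of these base loci.
\end{cor}

The same sections also give the uniform statements in Proposition 1.1 and Corollary 1.5 of \cite{pao}.

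\begin{prop}\label{prop:1}
A compact set $K\subseteq M\setminus B_{i,r}$ is disjoint from ${\rm Bs}(|H(M,A^{\otimes N})_i|)$ for all sufficiently large $N\equiv r$ {\rm (mod $|G|$)}. In particular, these linear series are base point free if $B_{i,r}=\emptyset$.
\end{prop}

The further results of \cite{pao}, on the associated projective maps, are not treated here.

\section{Proofs}

We write $\|\cdot\|_\infty$ and $\|\cdot\|_2$ for the sup and $L^2$ norms, $d$ for the riemannian distance, and $\Delta_0\ge0$ for the laplacian on functions. The letter $C$ denotes constants independent of $N$ and of the points and sections involved.

We use the following textbook facts about the scalar heat equation on a compact riemannian manifold of dimension $2n$ (see \cite{cha}). The kernel $p_t(y,y')$ of $e^{-t\Delta_0}$ is nonnegative, has integral $1$ in $y'$, and is at most $Ct^{-n}$ for $0<t\le1$. A smooth function $f_t(y)$ on $[0,\infty)\times M$ with $(\partial_t+\Delta_0)f_t\le0$ satisfies $f_t\le e^{-t\Delta_0}f_0$ (the maximum principle).

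\bigskip

\noindent{\it Proof of Theorem \ref{thm:main}.}
We first show that a section $u$ for which $D_Nu$ is small is uniformly close to $H(M,A^{\otimes N})$.

If $w$ is a smooth section of $A^{\otimes N}$ and $w_t=e^{-t\Delta_N}w$, then, since the connection is unitary,
$$(\partial_t+\Delta_0)|w_t|^2=-2|\nabla w_t|^2\le0.$$
Hence $|w_t(y)|^2\le\int_Mp_t(y,y')\,|w(y')|^2\,dy'$. As $e^{-tD_N}=e^{2\pi nNt}e^{-t\Delta_N}$, we obtain
\begin{equation}\label{eqn:heat}
\begin{aligned}
\|e^{-tD_N}w\|_\infty&\le e^{2\pi n}\|w\|_\infty\qquad(0\le t\le 1/N),\\
\|e^{-D_N/N}w\|_\infty&\le CN^{n/2}\|w\|_2.
\end{aligned}
\end{equation}

Let $P_N$ be the orthogonal projection onto $H(M,A^{\otimes N})$. Given a smooth section $u$, set $s=e^{-D_N/N}P_Nu$. By (\ref{eqn:def}),
$$s\in H(M,A^{\otimes N})\qquad\mbox{and}\qquad\|u-P_Nu\|_2\le N^{-1}\|D_Nu\|_2.$$
The fundamental theorem of calculus gives
$$u-s=\int_0^{1/N}e^{-tD_N}D_Nu\,dt+e^{-D_N/N}(u-P_Nu).$$
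Applying the two bounds (\ref{eqn:heat}) to the two terms, we find
\begin{equation}\label{eqn:key}
\|u-s\|_\infty\le\frac CN\Big(\|D_Nu\|_\infty+N^{n/2}\|D_Nu\|_2\Big).
\end{equation}

Next we choose $u$. Fix $\delta>0$ smaller than the injectivity radius, and use normal coordinates $z\in T_xM\cong\mathbb{R}^{2n}$ on the ball $|z|\le\delta$ about $x$. Extend a unit vector $\xi\in A_x$ to a unit section $\sigma$ by parallel transport along rays, and write $\nabla\sigma=\theta\otimes\sigma$. The Euler field $R=\sum z_j\partial_j$ satisfies $\iota_R\theta=0$, so Cartan's formula gives $\mathcal{L}_R\theta=-2\pi\sqrt{-1}\,\iota_R\omega$. Comparing Taylor coefficients, we get $\theta=-\pi\sqrt{-1}\,\omega_x(z,\cdot)+O(|z|^2)$. Since $\omega_x(z,\cdot)=\langle J_xz,\cdot\rangle$, the section $\tau=e^{-\pi|z|^2/2}\sigma$ satisfies
$$\nabla\tau=\eta\otimes\tau,\qquad
\eta=-\pi\sum_{j=1}^{2n}\big(z+\sqrt{-1}\,J_xz\big)_j\,dz_j+O(|z|^2).$$
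Extend the metric complex bilinearly. Because ${\rm tr}\,J_x=0$, $|J_xz|=|z|$ and $\langle z,J_xz\rangle=0$, we have
$$d^*\eta=2\pi n+O(|z|),\qquad\langle\eta,\eta\rangle=O(|z|^3).$$
Now $\nabla\tau^{\otimes N}=N\eta\otimes\tau^{\otimes N}$, and therefore
$$D_N\tau^{\otimes N}=\Big(N(d^*\eta-2\pi n)-N^2\langle\eta,\eta\rangle\Big)\tau^{\otimes N}
=O\big(N|z|+N^2|z|^3\big)\,\tau^{\otimes N}.$$

Let $\beta$ be a fixed smooth function of $|z|$ with values in $[0,1]$, equal to $1$ for $|z|\le\delta/2$ and supported in $|z|<\delta$. Define $u_{N,x}=\beta\,\tau^{\otimes N}$, extended by zero. Then
\begin{equation}\label{eqn:gauss}
u_{N,x}(x)=\xi^{\otimes N},\qquad|u_{N,x}(y)|\le e^{-\pi Nd(x,y)^2/2},
\end{equation}
with equality when $d(x,y)\le\delta/2$. Differentiating $\beta$ adds the terms $(\Delta_0\beta-2N\langle d\beta,\eta\rangle)\tau^{\otimes N}$ to $D_Nu_{N,x}$. These vanish for $|z|\le\delta/2$, so they too are $O(N|z|)\,\tau^{\otimes N}$. Thus
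$$|D_Nu_{N,x}|\le C\big(N|z|+N^2|z|^3\big)e^{-\pi N|z|^2/2}\le C\sqrt N\,e^{-N|z|^2}$$
on the ball, where $C$ is independent of $x$ because $M$ is compact. It follows that $\|D_Nu_{N,x}\|_\infty$ and $N^{n/2}\|D_Nu_{N,x}\|_2$ are both at most $C\sqrt N$. By (\ref{eqn:key}), there is $s_{N,x}\in H(M,A^{\otimes N})$ with
\begin{equation}\label{eqn:peak}
\|s_{N,x}-u_{N,x}\|_\infty\le CN^{-1/2}.
\end{equation}

Finally we average. As in \cite{pao}, we use the isotypical projector
$$Q_i=\frac{\dim V_i}{|G|}\sum_{g\in G}\overline{\chi_i(g)}\,g,$$
which maps $H(M,A^{\otimes N})$ onto $H(M,A^{\otimes N})_i$. Each $g$ preserves the sup norm, so (\ref{eqn:peak}) gives $Q_is_{N,x}=Q_iu_{N,x}+O(N^{-1/2})$ uniformly on $M$. By (\ref{eqn:gauss}), the value $(g\cdot u_{N,x})(x)$ equals $\alpha_x(g)^N\xi^{\otimes N}$ if $g\in G_x$, and is exponentially small in $N$ otherwise. Hence, for fixed $x$ and $N\equiv r$ (mod $|G|$),
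$$(Q_is_{N,x})(x)=\frac{\dim V_i}{|G|}\,\gamma_{i,r}(x)\,\xi^{\otimes N}+O(N^{-1/2}).$$
Since $\gamma_{i,r}(x)\ne0$ and $|\xi|=1$, this is nonzero for all large $N$. \hfill$\Box$

\bigskip

\noindent{\it Proof of Corollary \ref{cor:1}.}
Evaluation at $x$ is a $G_x$-equivariant linear map $H(M,A^{\otimes N})_i\to A_x^{\otimes N}$, whose source is a sum of copies of $V_i$. If it is nonzero, then $\alpha_x^N$ occurs in the restriction of $V_i$ to $G_x$, that is, $\gamma_{i,N}(x)\ne0$. This proves the first assertion. The second is Theorem \ref{thm:main}. \hfill$\Box$

\bigskip

\noindent{\it Proof of Proposition \ref{prop:1}.}
Otherwise there are integers $N_j\to\infty$, $N_j\equiv r$ (mod $|G|$), and base points $y_j\in K$ of $H(M,A^{\otimes N_j})_i$. Passing to a subsequence, we may assume that $y_j\to x\in K$ and that, for each $g\in G$, the sequence $\sqrt{N_j}\,d(gy_j,y_j)$ is either bounded or tends to infinity. Let $L$ be the set of those $g$ for which it is bounded. By the triangle inequality $L$ is a subgroup, and clearly $L\subseteq G_x$.

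In normal coordinates at $x$ the group $L$ acts linearly. For large $j$, let $x_j$ be the barycentre of $L\cdot y_j$ in these coordinates. Then $x_j$ is fixed by $L$, and $\sqrt{N_j}\,d(x_j,y_j)$ is bounded. The group $L$ fixes the segment from $x$ to $x_j$ pointwise and commutes with parallel transport along it, so $\alpha_{x_j}=\alpha_x$ on $L$.

Put $u_j=u_{N_j,x_j}$ and $s_j=s_{N_j,x_j}$. By the equality case of (\ref{eqn:gauss}), $|u_j(y_j)|$ is bounded away from zero for large $j$. An element $g\in L$ preserves the distance from $x_j$ and radial parallel transport, so $g\cdot u_j=\alpha_x(g)^r u_j$. If $g\notin L$, then $\sqrt{N_j}\,d(g^{-1}y_j,x_j)\to\infty$, so $|(g\cdot u_j)(y_j)|\to0$ by (\ref{eqn:gauss}). Together with (\ref{eqn:peak}), this gives
$$(Q_is_j)(y_j)=\frac{\dim V_i}{|G|}\Big(\sum_{g\in L}\alpha_x(g)^r\,\overline{\chi_i(g)}\Big)u_j(y_j)+o(1).$$
Since $x\notin B_{i,r}$, the character $\alpha_x^r$ occurs in the restriction of $V_i$ to $G_x$, hence also in its restriction to $L$. The sum in parentheses is therefore nonzero. So $(Q_is_j)(y_j)\ne0$ for large $j$, contrary to the choice of $y_j$. \hfill$\Box$

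\end{document}
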